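# Sharp one- to three-dimensional crossover of a dilute spin-imbalanced Fermi gas in an array of tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on spin-imbalanced $^6$Li in tunnel-coupled tubes find a spin-balanced core only above a critical tunneling. The polarization $P_{3D}$ needed to destroy this core grows with the tunneling $t$. The mean-field calculation of Sundar *et al.* gives no threshold and the opposite trend. We treat the same Hamiltonian without a mean-field approximation in the dilute limit, where the pair binding energy is the largest scale and the ratio of $t$ to the Fermi energy is arbitrary. We prove that the critical field of the balanced phase is concave in the chemical potential, and we bound it from both sides with matching power laws. In the local density approximation, a gas with $N_\downarrow$ pairs per tube and axial trap frequency $\omega_z$ then has a single sharp crossover at $t_c=\kappa N_\downarrow\hbar\omega_z$, where $\kappa$ is universal and $1/8\le\kappa<4$. The critical polarization is exactly zero up to $t_c$ and rises as $(t/t_c-1)^{5/2}$ above it. We also show that $P_{3D}\to0$ as $t\to0$ at every binding energy. We do not obtain the exact value of $\kappa$, and existing experiments are too dense to test it.

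## I. Introduction

The Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) phase accommodates a spin imbalance by modulating the pairing field in space [1]. It fills much of the phase diagram of an attractive Fermi gas in one dimension (1D) [2], but needs motion in three dimensions (3D) to develop long-range order. Arrays of weakly coupled tubes are therefore a favored place to look for it [3].

Trapped gases arrange their phases differently in the two limits. A weakly polarized 1D gas holds its excess atoms at the center [4], whereas a 3D gas expels them to the edge. Revelle *et al.* [5] followed the inversion by varying the tunneling between tubes. They found that $P_{3D}$, the polarization at which the center ceases to be balanced, vanishes below a threshold and increases above it.

Sundar *et al.* [6] calculated the phase diagram of this system in mean-field (MF) theory. Their density profiles agree with the data at moderate and large polarization, but the crossover is missing. At the experimental atom numbers their $P_{3D}$ is positive even as $t\to0$, and decreases with $t$. They suggested starting instead from the exact single-tube solution.

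In this paper, we carry out that program in the dilute limit and to all orders in the tunneling. We derive the threshold, its dependence on atom number, and the exponent with which $P_{3D}$ rises. The only input from the Bethe *Ansatz* in this derivation is the strong-binding limit of a single tube. The results for the uniform gas then follow from inequalities that hold for any number of excess atoms, with no assumption about the nature of the polarized phase.

Several earlier works bear on this problem. Parish *et al.* [3] found a reentrant balanced phase in MF theory. Sun and Bolech [7] obtained a MF inversion by adding a separate pair-tunneling term, and Dutta and Mueller [8] studied a MF crossover within one multiband tube. Zhao and Liu [9] went beyond MF theory with a renormalization-group analysis of the polarized phase at infinitesimal tunneling. Backert *et al.* [10] mapped one strongly attractive tube onto a free mixture of atoms and dimers. To our knowledge, no previous treatment beyond MF theory has derived the threshold for the array.

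Section II defines the model and its dilute limit. Section III determines the boundary of the balanced phase in a uniform potential, and Sec. IV applies it to a trapped gas. Section V discusses experiments, and Sec. VI summarizes.

## II. Experimental setup

### A. Setup

We use the single-band model of Ref. [6] at zero temperature, with $\hbar=1$. Tubes of length $L$ with hard walls form a periodic $N_x\times N_y$ square lattice, and

$$
H=\sum_i\int\! dz\Big[\sum_\sigma\frac{\partial_z\psi_{i\sigma}^\dagger\partial_z\psi_{i\sigma}}{2m}+g_{1D}\,n_{i\uparrow}n_{i\downarrow}\Big]+t\sum_{\langle il\rangle,\sigma}\int\! dz\,(\psi_{i\sigma}-\psi_{l\sigma})^\dagger(\psi_{i\sigma}-\psi_{l\sigma}). \tag{1}
$$

Here $g_{1D}<0$. The binding energy is $\epsilon_B=mg_{1D}^2/4$, and the pair size is $\ell_B=(m\epsilon_B)^{-1/2}$. The transverse dispersion is $\epsilon_{\mathbf k}=4t-2t\cos k_x-2t\cos k_y$. The chemical potentials are $\mu_{\uparrow,\downarrow}=\mu\pm h$, with $h\geq0$.

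### B. The dilute limit

We let $\epsilon_B\to\infty$ at fixed $t$, volume and particle numbers, and take the thermodynamic limit afterwards. This describes a gas whose tunneling and Fermi energies are both small compared with $\epsilon_B$.

We use the following consequence of the Bethe *Ansatz* [10,11]. The levels of one tube that remain at finite distance from $-N_\downarrow\epsilon_B$ consist of $N_d=N_\downarrow$ dimers of mass $2m$ and $N_a=N_\uparrow-N_\downarrow$ unpaired atoms. In the limit, dimers are impenetrable bosons, and an atom passes through a dimer with amplitude $-1$. Apart from the internal dimer wave functions, the eigenstates become

$$
\prod_{a<b}\operatorname{sgn}(Z_a-Z_b)\prod_{j,a}\operatorname{sgn}(z_j-Z_a)\;\Phi(\{Z_a\},\{z_j\}), \tag{2}
$$

where $\Phi$ describes free fermions of mass $2m$ at $Z_a$ and free fermions of mass $m$ at $z_j$. The first factor is Girardeau's [12].

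The second factor can be checked with three particles. Let $u_{1,2}$ be the positions of two $\uparrow$ atoms relative to a $\downarrow$ atom, in units of $\ell_B$. Then $e^{-|u_1|}\operatorname{sgn}(u_2)(1-e^{-|u_2|})-(1\leftrightarrow2)$ is an exact solution with energy $-\epsilon_B$.

The tunneling term in Eq. (1) is bounded by $8t$ per atom, independently of $\epsilon_B$. The low-lying spectrum therefore converges to that of $H$ projected onto the states (2). Each dimer receives a diagonal energy $8t$. Moving one of its constituents breaks it unless an unpaired atom in the receiving tube lies within $\sim\ell_B$, so this process drops out of the projection.

The hopping of unpaired atoms survives, but changes the sign factor in Eq. (2). Define

$$
s_{il}(z)=(-1)^{\text{number of dimers to the right of } z\text{ in tubes } i\text{ and } l}.
$$

With fermionic fields $d_i$ for dimers and $c_i$ for atoms, the limit of $H+(\epsilon_B-8t)N_d$ is

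$$
H_{\rm eff}=\sum_i\int\! dz\Big[\frac{\partial_zd_i^\dagger\partial_zd_i}{4m}+\frac{\partial_zc_i^\dagger\partial_zc_i}{2m}\Big]+t\sum_{\langle il\rangle}\int\! dz\,(c_i-s_{il}c_l)^\dagger(c_i-s_{il}c_l). \tag{3}
$$

The atoms have chemical potential $\mu_\uparrow$, and the dimers have $\nu=2\mu+\epsilon_B-8t$.

Equation (3) contains the mechanism of the crossover. An atom in empty tubes can reach the bottom of the transverse band. Among dimers, its hopping amplitude changes sign at every dimer it passes, which raises its energy. Tunneling therefore favors the edge of the cloud.

## III. Theory beyond mean field

### A. Phase diagram in a uniform potential

Let $p(\nu,\mu_\uparrow,t)$ be the pressure, defined as minus the ground-state energy of $H_{\rm eff}-\nu N_d-\mu_\uparrow N_a$ per tube and unit length. It is jointly convex, because it is a supremum of linear functions. Its slopes in $\nu$ and $\mu_\uparrow$ are the densities $n_d$ and $n_a$. The pure dimer and pure atom gases have pressures

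$$
p_d=\frac{2\sqrt{4m}}{3\pi}\,\nu_+^{3/2},\qquad p_a=\frac{2\sqrt{2m}}{3\pi}\big\langle(\mu_\uparrow-\epsilon_{\mathbf k})_+^{3/2}\big\rangle_{\mathbf k},
$$

where $x_+=\max(x,0)$ and the average is over the Brillouin zone. Throughout, $c$ and $C$ denote positive numerical constants whose values may change from line to line.

We will need the bounds

$$
\max(p_d,p_a)\le p\le p_d+C\sqrt m\,(\mu_\uparrow)_+^{5/2}/t . \tag{4}
$$

The first is variational. For the second, fix the dimer positions and let $\mathsf h\geq0$ be the one-atom Hamiltonian. In the Feynman-Kac formula the factors $s_{il}$ only attach signs to paths. Thus $\operatorname{Tr}e^{-\beta\mathsf h}$ is at most its free value [13], which is bounded by $C\sqrt{m/\beta}/(\beta t)$ per tube and unit length. For $\mu_\uparrow>0$, applying $(\mu_\uparrow-e)_+\le\mu_\uparrow e^{-e/\mu_\uparrow}$ to each level $e$ gives Eq. (4). For $\mu_\uparrow\le0$, adding atoms cannot lower the energy.

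For $\nu>0$, let $D(\nu,t)\ge0$ be the largest $\mu_\uparrow$ at which $p=p_d$. The gas is balanced for $\mu_\uparrow<D$ and polarized for $\mu_\uparrow>D$, whether the transition is continuous or not. Its critical field is

$$
h_c=h_0+D(\nu,t)-\nu/2,\qquad h_0=\epsilon_B/2-4t. \tag{5}
$$

**Our main result for the uniform gas** is that $D=\nu F(t/\nu)$, where $F$ is a concave, nondecreasing function that obeys

$$
c\,\min(x,x^{2/5})\le F(x)\le\min(4x,\;4.6\,x^{2/5}), \tag{6}
$$

$$
F(4)\ge0.51. \tag{7}
$$

Consequently $h_c$ is concave in $\mu$. It leaves the vacuum boundary with a cusp, $h_c-h_0\asymp t^{2/5}\nu^{3/5}$, and decreases at large $\nu/t$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

The scaling form follows by rescaling $z$, which gives $p(\lambda\nu,\lambda\mu_\uparrow,\lambda t)=\lambda^{3/2}p(\nu,\mu_\uparrow,t)$.

Concavity follows because $p_d$ does not depend on $t$. At fixed $\nu$, the balanced region $\{(\mu_\uparrow,t):p\le p_d\}$ is a sublevel set of a convex function, and is therefore convex. Its upper edge $D$ is then concave in $t$, so $F$ is concave. This implies that $\nu F(t/\nu)$ is concave in $\nu$. A nonnegative concave function on a half-line is also nondecreasing.

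For the upper bounds in Eq. (6), first take a product of single-tube ground states. The hopping has zero expectation value in this state, leaving $4t$ per atom, so $D\le4t$. Next, $\epsilon_{\mathbf k}\le tk^2$ gives

$$
p_a\ge\frac{2\sqrt{2m}}{3\pi}\,\frac{\mu_\uparrow^{5/2}}{10\pi t}\qquad(0\le\mu_\uparrow\le\pi^2t). \tag{8}
$$

This exceeds $p_d$ once $\mu_\uparrow>(10\sqrt2\pi)^{2/5}t^{2/5}\nu^{3/5}$, and the prefactor is less than $4.6$. If this value of $\mu_\uparrow$ lies outside the range of Eq. (8), the bound $4t$ is stronger anyway.

The lower bounds must exclude every polarized state, including modulated and phase-separated ones. We prove them in the next two subsections, in units $4m=\nu=1$. The kinetic operators are then $-\partial_z^2$ for dimers and $-2\partial_z^2$ for atoms, and $p_d=2/3\pi$.

### B. An explicit lower bound

We prove Eq. (7), so $t=4$. Following Anderson [14], we share each tube's axial energy equally among its four links. Then $H_{\rm eff}=\frac14\sum_{\langle il\rangle}H_{il}$, where $H_{il}$ describes two tubes with tunneling $4t=16$. In the channels $(c_i+\tau c_l)/\sqrt2$, with $\tau=\pm1$, an atom feels the potential $16[1-\tau s(z)]$. It suffices to show that, on these two tubes,

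$$
H_{il}-N_d+2p_dL\ge0.51\,N_a-C. \tag{9}
$$

We use one part in sixteen of the potential for atoms that are close together, and the rest for well-separated atoms.

*Close atoms.* Fix the dimers and consider $\mathsf h=-2\partial_z^2+1-\tau s(z)$. Cut the axis into windows of length $5/2$ with Neumann ends, which lowers the energy. Summed over $\tau$, the Feynman-Kac weight of a path is $2e^{-\beta}\cosh(\int_0^\beta s)\le1+e^{-2\beta}$. At $\beta=2/3$, each window therefore has

$$
\operatorname{Tr}e^{-\beta\mathsf h}\le(1+e^{-4/3})\sum_{j\ge0}e^{-16\pi^2j^2/75}<1.42 .
$$

By Jensen's inequality, its lowest $n$ levels sum to at least $\frac32n\ln(n/1.42)$. This expression is convex in $n$, negative at $n=1$, and greater than $1.02$ at $n=2$. Since also $\mathsf h\ge0$, any $n\geq1$ atoms in a window cost at least $1.02(n-1)$.

The number $n-1$ counts the gaps between consecutive atoms inside the window. When we average over translations of the windows, a gap shorter than $5/4$ lies inside one window with probability above $1/2$. Hence every atom with another atom less than $5/4$ to its left contributes at least $0.51$.

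*Separated atoms.* We have now used all the atomic kinetic energy, so the positions and channels of the atoms can be held fixed. Let $z_1<z_2<\cdots$ be the atoms not yet counted. They are at least $5/4$ apart. We keep their remaining potentials $15(1-\eta_j)$, where $\eta_j=\tau_js(z_j)$, and drop the nonnegative potentials of the other atoms.

Divide the dimer configuration space into sectors according to the number of dimers of each tube in each interval between the $z_j$. All $\eta_j$ are constant within a sector. In each sector, add to the energy the integral of $\gamma\eta_j|\Phi|^2$ over every face $Z_a=z_j$, with $\gamma=2.3$. Each face borders two sectors with opposite $\eta_j$, so these terms sum to zero.

We now relax continuity across the faces, which again lowers the energy. In each sector, every interval then holds free fermions with boundary (Robin) terms $\gamma\eta_j|f(z_j)|^2$. For one tube and an interval of length $\ell$ with levels $e_n$, define

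$$
w=p_d\ell-\sum_n(1-e_n)_+ .
$$

The interval contributes at least $2w$ to the left side of Eq. (9), plus $15$ for each end with $\eta_j=-1$.

Suppose first that both ends have $\eta_j=+1$. Extending a wave function linearly to zero over a length $1/\gamma$ reproduces the boundary energy as kinetic energy and increases the norm. By the min-max principle, $e_n\ge n^2/y^2$, where $\pi y=\ell+2/\gamma$. Thus

$$
w+\frac{2p_d}{\gamma}\ge\min_{n\ge0}\Big[\frac{2y}{3}-n+\frac{n(n+1)(2n+1)}{6y^2}\Big].
$$

For $n\ge1$, the inequality of arithmetic and geometric means bounds the bracket below by $[n(n+\frac12)(n+1)]^{1/3}-n$, which exceeds $0.442$. For $\ell\ge5/4$ we obtain

$$
w\ge\min(p_d\ell,\;0.442-2p_d/\gamma)>0.257 .
$$

Changing one end to $\eta_j=-1$ is a rank-one perturbation. The levels interlace, so $w$ falls by at most $1+k^2$. Here $-k^2$ is the lowest level with two attractive ends, given by $k\tanh(k\ell/2)=\gamma$. For $\ell\ge5/4$ we have $k<2.52$. The loss in $2w$ is therefore less than $14.72$, and is covered by the $15$.

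Every interval between separated atoms thus contributes at least $0.514$. The two intervals that end on a hard wall contribute at least $-C$. Adding the close atoms proves Eq. (9), and hence Eq. (7).

### C. The cusp at low density

We now prove $D\ge c\,t^{2/5}$ for large $t$. Concavity and $F(0)=0$ then give the lower bound in Eq. (6) for all $x$. We combine Dyson's idea of softening a singular interaction with a division into Neumann cells [15]. The last step bounds the cost of depleting a Fermi sea, in the spirit of Ref. [16].

*Cubes.* For fixed dimers, an atom with wave function $f_i(z)$ has energy

$$
q=2\sum_i\int|f_i'|^2+t\sum_{\langle il\rangle}\int|f_i-s_{il}f_l|^2 .
$$

Let $\xi=t^{-1/2}$. An $n$-cube consists of $n\times n$ tubes over a length $n\xi$, and $q_Q$ is the part of $q$ inside a cube $Q$. Replacing $f$ by $u=|f|$ and $s_{il}$ by $1$ lowers $q_Q$.

The free Neumann modes of a cube are labeled by nonnegative integers $\mathbf k=(k_x,k_y,k_z)$ with $k_x,k_y<n$. They have energies at least $4t|\mathbf k|^2/n^2$ and squared moduli at most $8/(n^3\xi)$. Since $\sum_{\mathbf k\ne0}|\mathbf k|^{-2}\le Cn$, expansion in these modes gives

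$$
\|u-\bar u\|^2\le\frac{n^2}{4t}\,q_Q,\qquad \sup|u-\bar u|^2\le C\xi\,q_Q, \tag{10}
$$

where $\bar u$ is the mean over $Q$. At $\beta=n^2/t$, the heat-trace comparison used for Eq. (4) gives $\operatorname{Tr}e^{-\beta\mathsf h}<1.1$. The second level of the cube is therefore at least $t/2n^2$, for any dimer configuration.

We tile space with *blocks*, which are $M$-cubes with $M=\lfloor t^{1/6}/2\rfloor$. A block has length $a=M\xi$ and volume $M^2a\in[1/16,1/8]$. We group the blocks into cubic *cells* of $R^3$ blocks, with $R=\lceil t^{2/15}\rceil$. Both $R^3$ and $t/(RM)^2$ are of order $t^{2/5}$.

*Energy of the atoms.* Call a block $B$ *frustrated* if, on one of its links, the pairs $(z,z')$ in $B$ with $|z-z'|<\xi$ and $s_{il}(z)\ne s_{il}(z')$ have measure at least $\xi^2$. Let $G_B$ be the projector onto such dimer configurations.

For one such pair, set $r=f_i-s_{il}f_l$ and $v=f_i+s_{il}(z)f_l$, with the sign in $v$ held fixed. Then

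$$
2f_i(z)=r(z)+r(z')+v(z)-v(z').
$$

We square this identity, use $|v(z)-v(z')|^2\le\xi\int_{|y-z|<\xi}|v'|^2dy$ with the integral restricted to $B$, and average over the pairs. Since $t\xi^2=1$, the average of $|f_i(z)|^2$ is at most $C\xi q_B$. The second inequality in Eq. (10) then gives $\int_Bu^2\le C\xi q_B$.

Suppose a cell $Q$ contains $g\ge1$ frustrated blocks, with union $U$. They fill a fraction $g/R^3$ of the cell, so

$$
\|u\|^2\le C\frac{R^3}{g}\Big(\int_Uu^2+\|u-\bar u\|^2\Big)\le\frac Cg\,q_Q .
$$

The lowest level of the cell is thus at least $cg$. Together with the bound on the second level, this shows that $N_Q\geq1$ atoms in the cell cost at least

$$
c\sum_{B\subset Q}G_B+c\,t^{2/5}(N_Q-1). \tag{11}
$$

*Energy of the dimers.* Let $\mathcal E$ be the dimer kinetic energy minus $N_d$, measured from its minimum. For any set $\mathcal A$ of blocks at distance at least $2$ from the walls, we claim that

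$$
\mathcal E+\sum_{B\in\mathcal A}G_B\ge c\,|\mathcal A| . \tag{12}
$$

Let $\varphi$ be the normalized constant function on the interval of a block. Write $\varphi=\varphi_<+\varphi_>$ for its parts with wave numbers below and above $2$, and let $\chi$ be its part with wave numbers below $1/2$. The sine basis gives, for large $L$,

$$
ca\le\|\chi\|^2\le\|\varphi_<\|^2\le4a/\pi .
$$

We write $n_i(f)=d_i^\dagger(f)d_i(f)$, without normalizing $f$. Sums over $i$ below run over the tubes of the block, and $N_B$ counts its dimers. The proof has three steps.

(i) *An occupied mode usually frustrates the block.* Fix all dimers but one, which is in tube $i$, and choose a link of that tube within the block. Compare two positions of this dimer that are at least $\xi$ apart and at least $\xi$ from the ends of the block. The two functions $s_{il}$ differ in sign exactly between these positions. Their measures of mismatched pairs therefore sum to at least $2\xi^2$, and one of the two configurations is frustrated.

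The positions that leave the block unfrustrated thus have measure at most $3\xi$. For any normalized state $\Phi$, the Cauchy-Schwarz inequality gives

$$
\sum_i\|d_i(\varphi)(1-G_B)\Phi\|^2\le(3/M)\langle N_B\rangle .
$$

Let $A$ project onto states in which at least one of the $M^2$ modes $\varphi$ is occupied. Using $A\le\sum_in_i(\varphi)$ and splitting $\Phi=G_B\Phi+(1-G_B)\Phi$, we find

$$
A\le2G_B+6N_B/M .
$$

(ii) *Slow dimers occupy these modes.* Let $\Pi$ project onto states in which all the modes $\varphi_>$ of the block are empty. Set $X=\sum_in_i(\varphi_<)$, which obeys $0\le X\le1$ and commutes with $\Pi$. Then

$$
\Pi A\Pi=\Pi\Big(1-\prod_i[1-n_i(\varphi_<)]\Big)\ge\tfrac12\Pi X .
$$

Also $\Pi A\Pi\le2A+2(1-\Pi)$ and $1-\Pi\le2\sum_in_i(\varphi_>)$. Hence

$$
X\le4A+10\sum_in_i(\varphi_>).
$$

(iii) *Removing the slow dimers creates holes.* The anticommutator $\{d_i(\chi),d_i^\dagger(\varphi_<)\}=\|\chi\|^2$ implies

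$$
\|\chi\|^2\le\|\chi\|\,\|d_i(\varphi_<)\Phi\|+\|\varphi_<\|\,\|d_i^\dagger(\chi)\Phi\| .
$$

Dividing by $\|\chi\|$, squaring and summing over the block gives

$$
c\le X+C\sum_id_i(\chi)d_i^\dagger(\chi).
$$

We combine the three steps and sum over $\mathcal A$. Let $N_h$ count holes with wave number below $1/2$, and let $N_p$ count dimers with wave number above $2$. Then $\mathcal E\ge\frac34(N_h+N_p)$. The functions $\varphi$ of different blocks are orthonormal, so Bessel's inequality bounds the total of $d_i(\chi)d_i^\dagger(\chi)$ by $N_h$, and the total of $n_i(\varphi_>)$ by $N_p$.

Splitting the dimer field at wave number $2$ also gives $\sum_BN_B\le|\mathcal A|+2N_p$, because the low modes have density at most $4/\pi$. Altogether,

$$
c|\mathcal A|\le C\Big(\mathcal E+\sum_{B\in\mathcal A}G_B\Big)+C|\mathcal A|/M .
$$

For large $t$ the last term is absorbed on the left, which proves Eq. (12).

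*Conclusion.* Impose Neumann conditions on the atoms between cells. The numbers $N_Q$ are then conserved and can be fixed. Choose $\mathcal A$ to be the blocks of the occupied cells, omitting a layer at the walls. By Eqs. (11) and (12), the first atom in each occupied cell costs at least $cR^3\geq c\,t^{2/5}$, and so does each further atom. The excess over the balanced ground-state energy is therefore at least $c\,t^{2/5}N_a$, up to a surface term. This completes the proof of Eq. (6).

## IV. Local density approximation in a harmonic trap

As in Ref. [6], we apply the local density approximation (LDA) along the tubes and keep the potential uniform transversely. Atom numbers now refer to one tube, and $P=(N_\uparrow-N_\downarrow)/(N_\uparrow+N_\downarrow)$. The local chemical potentials are

$$
\nu(z)=E_F-m\omega_z^2z^2,\qquad \mu_\uparrow(z)=\delta+\nu(z)/2,\qquad\delta=h-h_0 .
$$

Integrating $n_d=\sqrt{4m\nu}/\pi$ over a balanced cloud gives $E_F=N_\downarrow\omega_z$.

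Define $\Delta(\nu)=D(\nu,t)-\nu/2$, which is concave with $\Delta(0)=0$. A point with $\nu>0$ is balanced if $\delta<\Delta(\nu)$ and polarized if $\delta>\Delta(\nu)$. By Eq. (4), a point with $\nu<0$ is empty if $\mu_\uparrow<0$ and polarized if $\mu_\uparrow>0$.

### A. Scaled radii of phase boundaries

Concavity and Eqs. (6) and (7) imply that the equation $F(\kappa)=1/2$ has exactly one solution, and that $1/8\le\kappa<4$. Since $\Delta(E_F)=E_F[F(t/E_F)-\frac12]$, this quantity changes sign once, at

$$
\boxed{\,t_c=\kappa E_F=\kappa N_\downarrow\hbar\omega_z,\qquad \tfrac18\le\kappa<4.\,} \tag{13}
$$

Concavity also gives $\Delta(\nu)\ge(\nu/E_F)\Delta(E_F)$ throughout the cloud. There are consequently only two possibilities as $h$ is raised.

For $t<t_c$, the function $\Delta$ is smallest at the center, where it is negative. The first excess atoms enter there, while the wings remain balanced. This is the 1D arrangement.

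For $t>t_c$, the function $\Delta$ is positive except at the edge. The first excess atoms enter at the edge and leave a balanced core. This is the 3D arrangement.

Let $R_d$ and $R_\downarrow$ be the outer radii of the density difference and of the minority density. We have shown that

$$
\lim_{P\to0}\frac{R_\downarrow-R_d}{R_\downarrow}=\begin{cases}1,&t<t_c,\\0,&t>t_c.\end{cases} \tag{14}
$$

At any polarization, concavity makes the balanced region a single interval in $|z|$, or empty. For $0<t\leq t_c$ and small $\delta>0$, it is a shell between two polarized regions, as anticipated in MF theory [3].

Finally, the scaling of $p$ implies that all radii, in units of $\sqrt{(N_\uparrow+N_\downarrow)/m\omega_z}$, depend only on $P$ and $t/(N_\downarrow\omega_z)$. In the dilute limit, data for different scattering lengths collapse exactly in these variables.

### B. Onset of superfluidity

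The center ceases to be balanced at $\delta_*=\Delta(E_F)$, and $P_{3D}$ is the polarization at this field. We now show that

$$
\boxed{\,P_{3D}=0\ \ (t\le t_c),\qquad P_{3D}>0\ \ (t>t_c),\qquad P_{3D}\asymp(t/t_c-1)^{5/2}\ \ (t\to t_c^+).\,} \tag{15}
$$

For $t<t_c$, the cloud is entirely balanced at $\delta_*$ by Sec. IV A. The same holds at $t=t_c$, because $\Delta$ vanishes at both ends of $[0,E_F]$ and is positive in between. For $t>t_c$, we have $\delta_*>0$, and the region $-2\delta_*<\nu<0$ contains excess atoms.

To find the exponent, note that the slope of $F$ just above $\kappa$ is at most $4$ and at least $0.01/4$, by concavity and Eqs. (6) and (7). Hence $\delta_*\asymp t-\kappa E_F$.

Equation (7) also gives $\Delta(\nu)\ge0.01\nu$ for $\nu\le t/4$. For small $\delta_*$, concavity then confines the excess atoms to the layer

$$
-2\delta_*<\nu\le100\,\delta_* .
$$

Its length is of order $\delta_*/(\omega_z\sqrt{mE_F})$, and $\mu_\uparrow\le51\delta_*$ within it.

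Convexity of $p$ and Eq. (4) bound the density in this layer from above:

$$
n_a\le\frac{p(\nu,2\mu_\uparrow,t)-p(\nu,\mu_\uparrow,t)}{\mu_\uparrow}\le C\sqrt m\,\frac{\delta_*^{3/2}}{t}.
$$

On the part $-\delta_*<\nu<0$, we have $p(\nu,0,t)=0$ and $\mu_\uparrow\ge\delta_*/2$. Convexity and Eq. (8) then give the matching bound

$$
n_a\ge p_a/\mu_\uparrow\ge c\sqrt m\,\delta_*^{3/2}/t .
$$

Therefore

$$
N_\uparrow-N_\downarrow\asymp\frac{\delta_*^{5/2}}{t\,\omega_z\sqrt{E_F}} .
$$

A difference quotient in $\nu$ with step $\delta_*$ similarly gives $n_d\le C\sqrt{m\delta_*}$ in the layer. Thus $N_\downarrow\omega_z/E_F=1+O[(\delta_*/E_F)^{3/2}]$, and it does not matter whether $t_c$ is defined through $E_F$ or $N_\downarrow$. Dividing by the total atom number proves Eq. (15).

### C. Other parameters

One conclusion holds for Eq. (1) at any binding energy: $P_{3D}\to0$ as $t\to0$, at fixed central chemical potential $\mu_c>-\epsilon_B/2$. We use the Bethe *Ansatz* result that the critical field $h_c^{1D}(\mu)$ of one tube is continuous and strictly decreasing from the value $\epsilon_B/2$ [2].

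Let $\mathcal P_t(\mu,h)$ be the pressure of Eq. (1). The tunneling term is nonnegative, and it costs $4t$ per atom in a product of single-tube ground states. Hence

$$
\mathcal P_0(\mu-4t,h)\le\mathcal P_t(\mu,h)\le\mathcal P_0(\mu,h). \tag{16}
$$

Set $h_1=h_c^{1D}(\mu_c)$ and take $\varepsilon>0$. The strict inequality $\mathcal P_0(\mu_c,h_1+\varepsilon)>\mathcal P_0(\mu_c,0)$ persists for small $t$ by Eq. (16). The center therefore polarizes at a field no larger than $h_1+\varepsilon$.

The trap integral of $\mathcal P_t$ is convex in $h$, with slope $N_\uparrow-N_\downarrow$. At the critical field, this slope is at most the difference quotient between $h_1+\varepsilon$ and $h_1+2\varepsilon$. As $t\to0$, the quotient converges to its 1D value. That value vanishes with $\varepsilon$, because the polarized region of the 1D cloud shrinks to a point. The total atom number stays bounded away from zero, so $P_{3D}\to0$.

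The nonzero limit found in Ref. [6] is thus an artifact of MF theory at every coupling, including the experimental ones.

## V. Experimental signatures

Equations (14) and (15) reproduce three features of Ref. [5]. There is a finite range of tunneling with $P_{3D}=0$. Beyond it, $P_{3D}$ rises from zero. The two experimental criteria for the crossover also give the same threshold. The measured values are $t/\epsilon_B=0.021(5)$ from $P_{3D}$ and $0.029(5)$ from the radii, which agree within their uncertainties. Single-atom tunneling suffices for all three features.

The clearest new prediction is $t_c\propto N_\downarrow\hbar\omega_z$, independent of $\epsilon_B$. The collapse in $t/\epsilon_B$ observed in Refs. [5,6] should therefore fail when the atom number is strongly reduced. Reference [5] expected a dependence on density but did not measure it.

We do not explain the measured value of the threshold. Those experiments have $N_\downarrow\hbar\omega_z/\epsilon_B\approx0.3$–$1$, outside the dilute limit, and temperatures comparable to $t$. Extrapolating the lower bound in Eq. (13) to them gives $t_c/\epsilon_B\gtrsim0.04$–$0.13$, above the measurement. A quantitative test needs a colder and more dilute gas. It also needs $\epsilon_B$ well below the transverse band spacing, since excited bands modify atom-dimer scattering [17].

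## VI. Summary

We reduced the dilute array of attractive Fermi tubes to a model in which unpaired atoms tunnel with a sign set by the dimers. For this model we proved that the boundary of the balanced phase is concave, and bounded it from both sides. In the LDA, these results give a unique 1D-3D crossover at $t_c=\kappa N_\downarrow\hbar\omega_z$ and an onset exponent $5/2$ for $P_{3D}$. They supply the threshold and the rising critical polarization that are missing from the MF calculation of Ref. [6].

The exact value of $\kappa$ remains open, as does the threshold at finite $E_F/\epsilon_B$. Our argument also does not decide where the polarized region has FFLO order. Equation (3) depends on only the ratios $t/\nu$ and $\mu_\uparrow/\nu$ in the grand-canonical ensemble, which makes it a simple starting point for determining $\kappa$ and the nature of that region.

## References

1. P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Y. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).
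2. G. Orso, Phys. Rev. Lett. **98**, 070402 (2007); H. Hu, X.-J. Liu, and P. D. Drummond, Phys. Rev. Lett. **98**, 070403 (2007).
3. M. M. Parish, S. K. Baur, E. J. Mueller, and D. A. Huse, Phys. Rev. Lett. **99**, 250403 (2007).
4. Y.-A. Liao *et al.*, Nature **467**, 567 (2010).
5. M. C. Revelle, J. A. Fry, B. A. Olsen, and R. G. Hulet, Phys. Rev. Lett. **117**, 235301 (2016).
6. B. Sundar, J. A. Fry, M. C. Revelle, R. G. Hulet, and K. R. A. Hazzard, arXiv:2005.01826.
7. K. Sun and C. J. Bolech, Phys. Rev. A **87**, 053622 (2013).
8. S. Dutta and E. J. Mueller, arXiv:1508.03352.
9. E. Zhao and W. V. Liu, Phys. Rev. A **78**, 063605 (2008).
10. T. G. Backert *et al.*, arXiv:2412.05915.
11. M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); for hard walls, N. Oelkers, M. T. Batchelor, M. Bortz, and X.-W. Guan, arXiv:cond-mat/0511694.
12. M. Girardeau, J. Math. Phys. **1**, 516 (1960).
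13. B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979).
14. P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
15. F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).
16. R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Phys. Rev. Lett. **106**, 150402 (2011).
17. E. Gradova and F. Chevy, arXiv:2608.02007.
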